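\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the law of large numbers at sublinear distances from the tip of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(t,x)$ count the particles of a branching Brownian motion that lie above $m_t-x$ at time $t$, where $m_t=\sqrt2t-\frac{3}{2\sqrt2}\log t$. Flath \cite{Flath} proved that if $x\to\infty$ and $x=o(t)$, then $N(t,x)$ divided by $\pi^{-1/2}xe^{xm_t/t-x^2/(2t)}$ tends in probability to the limit of the derivative martingale. We give a short proof, valid in the whole range of $x$. It uses only straight barriers, for which the Brownian formulas are explicit, and it needs no prior result on the law of the maximum or on the paths of extremal particles.
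\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

In a branching Brownian motion (BBM), particles move as independent standard Brownian motions, and each splits in two at rate one. We start from one particle at the origin. Write $\cN_t$ for the population at time $t$, $X_u(s)$ for the position at time $s\le t$ of the ancestor of $u\in\cN_t$, and $(\cF_t)$ for the natural filtration.

Bramson \cite{Bramson} located the maximum at time $t$ within $O(1)$ of $m_t=\sqrt2t-\frac{3}{2\sqrt2}\log t$. The lasting effect of the early history on the front is measured by the critical additive martingale and the derivative martingale,
\[
W_t=\sum_{u\in\cN_t}e^{-\sqrt2(\sqrt2t-X_u(t))},\qquad
Z_t=\sum_{u\in\cN_t}(\sqrt2t-X_u(t))\,e^{-\sqrt2(\sqrt2t-X_u(t))}.
\]
Lalley and Sellke \cite{LS} showed that
\begin{equation}\label{eq:LS}
W_t\to0\quad\text{and}\quad Z_t\to Z_\infty\in(0,\infty)\qquad\text{almost surely.}
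\end{equation}

\subsection{Main result}

Set
\[
N(t,x)=\#\{u\in\cN_t:X_u(t)\ge m_t-x\},\qquad
f(t,x)=\pi^{-1/2}\,x\,e^{\frac{m_t}{t}x-\frac{x^2}{2t}}.
\]

\begin{theorem}[Flath {\cite[Theorem 1.1]{Flath}}]\label{th:main}
If $x_t\to\infty$ and $x_t=o(t)$, then
\[
\frac{N(t,x_t)}{f(t,x_t)}\xrightarrow[t\to\infty]{\Prob}Z_\infty.
\]
\end{theorem}

Our purpose is to give a simpler proof. Apart from \eqref{eq:LS}, it relies only on the branching property, the many-to-one and many-to-two formulas, and the classical formulas for Brownian motion killed at $0$.

\subsection{Discussion and related work}

To our knowledge, the only earlier proof of Theorem \ref{th:main} is the one in \cite{Flath}. Following \cite{ABKergodic,GKS}, it compares the number of particles that stay below the line $s\mapsto sm_t/t$ with its conditional mean at an early time. We keep this line and this scheme, and Proposition \ref{prop:mean} below is essentially the computation behind \cite[Proposition 2.3]{Flath}.

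The main difficulty is to discard the particles that cross the line. A union bound does not work, since the mean number of first crossings is of order $t/\log t$. In \cite{Flath} these particles are removed by three path localisation results, which rest on the tightness of the centred maximum, on the curved envelope of Arguin, Bovier and Kistler \cite[Theorem 2.2]{ABKgenealogy}, and on Bramson's entropic repulsion estimates \cite{Bramson}.

We do not localise paths. When a particle first reaches the line, with time $r$ left, we place a parallel line $\log r$ higher for its descendants. The probability that they reach the new line carries a factor $r^{-\sqrt2+o(1)}$, and the mean contribution of those that stay below it carries a factor $r^{-3/2}\log^2r$. Both factors are integrable in $r$, and this turns out to be enough.

The second moment is also shorter. In \cite{Flath} the many-to-two integral is estimated on five regions. Here it follows from the same two lemmas as the crossing estimate, Lemmas \ref{lem:first} and \ref{lem:time}.

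Two further ingredients are borrowed. From the proof of the Seneta--Heyde norming by Boutaud and Maillard \cite{BM} we take the use of the Green function, and the device of starting the barrier at a fixed time, so that only estimates for one ancestor at an essentially fixed position are needed. Stopping particles on a barrier and treating their descendants separately is a familiar technique; see \cite{BBS,MP}, and \cite{Aidekon} for related decompositions in the branching random walk.

For the limiting extremal process, that is, when $t\to\infty$ before $x\to\infty$, the counterpart of Theorem \ref{th:main} is due to Cortines, Hartung and Louidor \cite{CHL}. Mytnik, Roquejoffre and Ryzhik \cite{MRR} gave a PDE proof that identifies the constant, and Hartung, Louidor and Wu \cite{HLW} obtained almost sure convergence. Distances of order $t$ are treated in \cite{GKS}. None of these results is used below.

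\section{Proof of the main result}\label{sec:main}

From now on we abbreviate
\[
x=x_t,\qquad f=f(t,x_t),\qquad \lambda=m_t/t .
\]
We call $Y_u(s)=\lambda s-X_u(s)$ the \emph{depth} of $u$ at time $s$. For each $t$, the depths form a BBM with drift $\lambda$. Under $\Prob_z$ it starts from one particle at depth $z$, so $\Prob=\Prob_0$. For $r,K\ge0$, let
\[
\cH_r^K=\{u\in\cN_r: Y_u(s)>-K\text{ for all }s\le r\},
\]
and define the counts
\[
S_r=\#\{u\in\cN_r:Y_u(r)\le x\},\qquad S_r^K=\#\{u\in\cH_r^K:Y_u(r)\le x\}.
\]
Thus $N(t,x)=S_t$.

The following three propositions describe the descendants of one particle alive at a fixed time $R$. In all three,
\begin{equation}\label{eq:setting}
R\ge0\text{ and }a>0\text{ are fixed},\qquad T=t-R,\qquad y=y_t\to a .
\end{equation}
The letter $C$ denotes a numerical constant, at least $1$, which may change from line to line. In particular it does not depend on $R$ or $a$.

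\begin{proposition}\label{prop:cross}
$\displaystyle\limsup_{t\to\infty}\E_y\Big[1\wedge\frac{S_T-S_T^0}{f}\Big]\le Ce^{-\sqrt2a}$.
\end{proposition}

\begin{proposition}\label{prop:mean}
$\displaystyle\lim_{t\to\infty}\frac{\E_y[S_T^0]}{f}=ae^{-\sqrt2a}$.
\end{proposition}

\begin{proposition}\label{prop:second}
$\displaystyle\limsup_{t\to\infty}\frac{\E_y[(S_T^0)^2]}{f^2}\le Ce^{-\sqrt2a}$.
\end{proposition}

They are proved in Section \ref{sec:props}. The mean has a factor $a$ that the two error bounds lack. Summed over $\cN_R$, the means therefore give $Z_R$, while the errors give only $W_R$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $R$. By the branching property,
\[
\frac{N(t,x)}{f}=\sum_{u\in\cN_R}(G_u+D_u),
\]
where, given $\cF_R$, the pairs $(G_u,D_u)$ are independent and distributed as $\big(S_T^0/f,\,(S_T-S_T^0)/f\big)$ under $\Prob_{Y_u(R)}$. Write $\E^R=\E[\,\cdot\mid\cF_R]$. The map $b\mapsto1\wedge|b|$ is subadditive, and the conditional variance of $\sum_uG_u$ is at most $\sum_u\E^R[G_u^2]$. Hence
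\begin{multline*}
\E^R\Big[1\wedge\Big|\frac{N(t,x)}{f}-Z_R\Big|\Big]\\
\le\Big|\sum_{u}\E^R[G_u]-Z_R\Big|+\Big(\sum_{u}\E^R[G_u^2]\Big)^{1/2}+\sum_{u}\E^R[1\wedge D_u].
\end{multline*}
The sums run over the finite set $\cN_R$, and $Y_u(R)\to a_u:=\sqrt2R-X_u(R)$ as $t\to\infty$. On $\{W_R<1\}$ every $a_u$ is positive, so the three propositions give
\[
\limsup_{t\to\infty}\E^R\Big[1\wedge\Big|\frac{N(t,x)}{f}-Z_R\Big|\Big]\le1\wedge\big(\sqrt{CW_R}+CW_R\big).
\]
On $\{W_R\ge1\}$ this bound is trivial. By Fatou's lemma for bounded variables,
\[
\limsup_{t\to\infty}\E\Big[1\wedge\Big|\frac{N(t,x)}{f}-Z_\infty\Big|\Big]
\le\E\big[1\wedge(\sqrt{CW_R}+CW_R)\big]+\E\big[1\wedge|Z_R-Z_\infty|\big].
\]
By \eqref{eq:LS}, the right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

\section{Brownian estimates and toolbox}\label{sec:tools}

For a standard Brownian motion started at $z>0$ and killed at $0$, the transition density $q$ and the density $h$ of the killing time satisfy (see, e.g., \cite{BS})
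\begin{align}
q_s(z,w)&=\frac{e^{-(w-z)^2/(2s)}}{\sqrt{2\pi s}}\big(1-e^{-2zw/s}\big)\le zw\,s^{-3/2}e^{-(w-z)^2/(2s)},\label{eq:q}\\
h_s(z)&=\frac{z\,e^{-z^2/(2s)}}{\sqrt{2\pi s^3}}\le z\,s^{-3/2},\label{eq:h}
\end{align}
and
\begin{equation}\label{eq:green}
\int_0^\infty q_s(z,w)\dd s=2(z\wedge w),\qquad\int_0^\infty h_s(z)\dd s=1.
\end{equation}

Put
\[
\kappa=1-\frac{\lambda^2}{2}=\frac{3\log t}{2t}-\frac{9\log^2t}{16t^2},\qquad
\varphi(w)=\lambda w-\frac{w^2}{2t},
\]
so that $e^{\kappa T}\sim t^{3/2}$ and $xe^{\varphi(x)}=\sqrt\pi f$. We always take $t$ large enough that
\[
\tfrac43\le\lambda-\tfrac xt\le\lambda\le\sqrt2,\qquad e\le x\le T/2,\qquad \sqrt t\le T/2,\qquad y>0.
\]
Then $\kappa\ge0$. Since $(\log r)/r$ decreases on $[e,\infty)$, and since $\varphi(x)\ge4x/3$,
\begin{equation}\label{eq:param}
e^{\kappa r}\le r^{3/2}\quad\text{for }e\le r\le t,\qquad\text{and}\qquad xe^x=o(f).
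\end{equation}
The second fact will dispose of the last $x$ units of time, during which a particle has at most $e^x$ descendants on average.

We next write the standard moment formulas in terms of depths. Under $\Prob_z$ with $z>0$, let $\cL_r$ be the set of particles that are the first in their line of descent to reach depth $0$, and that do so at a time $\tau_u\le r$. By the branching property at a stopping line \cite[Proposition 2.1]{Chauvin}, given the history up to these times, they start independent processes of law $\Prob_0$. Set $n(r,z)=\E_z[S_r^0]$.

\begin{lemma}[Many-to-one and many-to-two]\label{lem:many}
Let $F\ge0$ be measurable and $r>0$. For $z>-K$,
\begin{equation}\label{eq:m1}
\E_z\Big[\sum_{u\in\cH_r^K}F(Y_u(r))\Big]=e^{\kappa r}\int_{-K}^\infty F(w)\,e^{\lambda(w-z)}q_r(z+K,w+K)\dd w.
\end{equation}
For $z>0$,
\begin{align}
\E_z\Big[\sum_{u\in\cL_r}F(\tau_u)\Big]&=e^{-\lambda z}\int_0^rF(s)\,e^{\kappa s}h_s(z)\dd s,\label{eq:line}\\
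\E_z\big[(S_r^0)^2\big]&=n(r,z)+2\int_0^r\E_z\Big[\sum_{u\in\cH_s^0}n(r-s,Y_u(s))^2\Big]\dd s.\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
The many-to-one formula \cite{HR} says that the sum over $\cN_r$ of a non-negative path functional has mean $e^r$ times its mean along one Brownian path with drift $\lambda$. Removing the drift by Girsanov's theorem gives \eqref{eq:m1}.

A particle $u\in\cL_r$ has on average $e^{r-\tau_u}$ descendants at time $r$. So the left side of \eqref{eq:line} is the mean of the sum over $\cN_r$ of $e^{\tau-r}F(\tau)\mathbf 1_{\{\tau\le r\}}$, where $\tau$ is the first time the path hits $0$. With drift $\lambda$, this time has density $e^{-\lambda z-\lambda^2s/2}h_s(z)$, which gives \eqref{eq:line}.

Finally, \eqref{eq:m2} is the many-to-two formula \cite{HR}, in which ordered pairs of distinct particles are sorted by their splitting time $s$.
\end{proof}

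The next two lemmas are each used twice, once for the crossings and once for the second moment.

\begin{lemma}\label{lem:first}
For $0<r\le t$ and $z,K\ge0$ with $z+K>0$,
\[
\E_z[S_r^K]\le2f\,e^{\kappa r}r^{-3/2}\,(z+K)(1+K)\,e^{-z}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:m1}, \eqref{eq:q} and $r\le t$, and substitute $b=w-z$:
\[
\E_z[S_r^K]\le e^{\kappa r}r^{-3/2}(z+K)(x+K)\int_{-\infty}^{x-z}e^{\varphi(b)}\dd b.
\]
Since $\varphi'\ge1$ on $(-\infty,x]$, the integral is at most $e^{\varphi(x)-z}$. To conclude, note that $(x+K)e^{\varphi(x)}\le(1+K)\sqrt\pi f$.
\end{proof}

\begin{lemma}\label{lem:time}
Let $\psi(r)=1\wedge(e^{\kappa r}r^{-4/3})$. Let $\nu=\nu_t\ge0$ satisfy $\int_0^\infty\nu(s)\dd s\le A$ and $\nu(s)\le Bs^{-3/2}$ for all $s>0$, where $A$ and $B$ do not depend on $t$. Then
\[
\limsup_{t\to\infty}\int_0^{T-x}e^{\kappa s}\,\psi(T-s)\,\nu(s)\dd s\le A.
\]
\end{lemma}

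\begin{proof}
The range $s\le\sqrt t$ contributes at most $e^{\kappa\sqrt t}A$, which tends to $A$. On the remaining range, use $e^{\kappa s}\psi(T-s)\le t^{3/2}(T-s)^{-4/3}$ and split at $T/2$. The contribution is at most
\[
Bt^{3/2}\Big((T/2)^{-4/3}\int_{\sqrt t}^\infty\frac{\mathrm ds}{s^{3/2}}+(T/2)^{-3/2}\int_x^\infty\frac{\mathrm dr}{r^{4/3}}\Big)=O\big(t^{-1/12}+x^{-1/3}\big),
\]
which tends to $0$.
\end{proof}

\section{Proof of the intermediate propositions}\label{sec:props}

Throughout this section we are in the setting \eqref{eq:setting}. In particular $y$ stays bounded and $e^{-\lambda y}\to e^{-\sqrt2a}$.

\subsection{Particles that cross the line}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
Let $g(r)=\E_0[1\wedge(S_r/f)]$. Each particle counted by $S_T-S_T^0$ descends from exactly one member of $\cL_T$. By subadditivity of $b\mapsto1\wedge b$, the branching property at $\cL_T$, and \eqref{eq:line},
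\begin{equation}\label{eq:cross}
\E_y\Big[1\wedge\frac{S_T-S_T^0}{f}\Big]\le e^{-\lambda y}\int_0^Te^{\kappa s}\,g(T-s)\,h_s(y)\dd s.
\end{equation}

For $s\ge T-x$ we have $g(T-s)\le e^x/f$, and $e^{\kappa s}h_s(y)\le y$ by \eqref{eq:h} and \eqref{eq:param}. This part of the integral is at most $yxe^x/f$, which tends to $0$.

For $r=T-s\ge x$ we introduce the second line, at depth $-K$. By translation, \eqref{eq:line} with $z=K$ and $F=1$ bounds the probability that some particle reaches it:
\[
\Prob_0(S_r\ne S_r^K)\le\E_K[\#\cL_r]\le e^{\kappa r-\lambda K}.
\]
Choose $K=\log r$. By Lemma \ref{lem:first} with $z=0$, and since $\lambda\ge4/3$,
\begin{align*}
g(r)&\le\Prob_0(S_r\ne S_r^K)+\E_0[S_r^K]/f\\
&\le e^{\kappa r}\big(r^{-\lambda}+2r^{-3/2}(1+\log r)^2\big)\le Ce^{\kappa r}r^{-4/3}.
\end{align*}
As $g\le1$, it follows that $g(r)\le C\psi(r)$. By \eqref{eq:h} and \eqref{eq:green}, Lemma \ref{lem:time} applies to $\nu(s)=h_s(y)$ with $A=1$. So the integral in \eqref{eq:cross} has upper limit at most $C$.
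\end{proof}

\subsection{First moment}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Since $x=o(t)$, both $yw/T$ and
\[
\frac{(w-y)^2}{2T}-\frac{w^2}{2t}=\frac{Rw^2}{2tT}-\frac{yw}{T}+\frac{y^2}{2T}
\]
tend to $0$ uniformly in $w\in(0,x]$. Hence, by the formula in \eqref{eq:q} and $e^{\kappa T}\sim T^{3/2}$,
\[
e^{\kappa T}q_T(y,w)\sim\sqrt{2/\pi}\;yw\,e^{-w^2/(2t)}\qquad\text{uniformly in }w\in(0,x].
\]
Insert this in \eqref{eq:m1} and substitute $w=x-b$:
\begin{align*}
\E_y[S_T^0]&\sim\sqrt{2/\pi}\;ye^{-\lambda y}\int_0^xwe^{\varphi(w)}\dd w\\
&=\sqrt2\,f\,ye^{-\lambda y}\int_0^x\Big(1-\frac bx\Big)e^{-(\lambda-x/t)b-b^2/(2t)}\dd b.
\end{align*}
The last integrand is at most $e^{-b}$ and tends to $e^{-\sqrt2b}$. By dominated convergence, the integral tends to $1/\sqrt2$.
\end{proof}

\subsection{Second moment}

\begin{proof}[Proof of Proposition \ref{prop:second}]
By \eqref{eq:m2},
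\[
\E_y[(S_T^0)^2]=n(T,y)+2\int_0^TI(s)\dd s,\qquad I(s)=\E_y\Big[\sum_{u\in\cH_s^0}n(T-s,Y_u(s))^2\Big].
\]

For $s\ge T-x$, bound one of the two factors $n(T-s,Y_u(s))$ by $e^x$. The branching property then gives $I(s)\le e^xn(T,y)$. These times and the term $n(T,y)$ together contribute at most $(1+2xe^x)\,n(T,y)$, which is $o(f^2)$ by Proposition \ref{prop:mean} and \eqref{eq:param}.

For $r=T-s\ge x$, we have $e^{\kappa r}r^{-3/2}\le1$ by \eqref{eq:param}, and so $(e^{\kappa r}r^{-3/2})^2\le\psi(r)$. Lemma \ref{lem:first} with $K=0$ then gives $n(r,w)^2\le4f^2\psi(r)\,w^2e^{-2w}$. By \eqref{eq:m1}, and since $\lambda\le3/2$,
\[
I(s)\le4f^2e^{-\lambda y}\,e^{\kappa s}\psi(T-s)\,\nu(s),\qquad\nu(s)=\int_0^\infty w^2e^{-w/2}q_s(y,w)\dd w.
\]
By \eqref{eq:green} and \eqref{eq:q},
\[
\int_0^\infty\nu(s)\dd s\le2\int_0^\infty w^3e^{-w/2}\dd w=C,\qquad\nu(s)\le Cy\,s^{-3/2}.
\]
Lemma \ref{lem:time} now yields $\limsup_{t\to\infty}f^{-2}\int_0^{T-x}I(s)\dd s\le Ce^{-\sqrt2a}$, which completes the proof.
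\end{proof}

\end{document}
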